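\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poseven}{\mathrm{PosEven}}
\newcommand{\limsupodd}{\mathrm{LimsupOdd}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rn}{\mathit{rn}}
\newcommand{\bad}{\mathit{bad}}
\newcommand{\mx}{\mathit{mx}}
\newcommand{\mode}{\mathit{mode}}
\newcommand{\Play}{\mathsf{Play}}
\newcommand{\ready}{\mathsf{ready}}
\newcommand{\warm}{\mathsf{warm}}
\newcommand{\cold}{\mathsf{cold}}

\title{Parity Games: Three Odd Resets Suffice\\ in Lehtinen's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

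\begin{document}
\maketitle

\begin{abstract}
Lehtinen's algorithm (2018) solves a parity game with $n$ nodes by composing it with a nondeterministic automaton that has $1+\floor{\log_2 n}$ registers. Parys (2020) resolves the nondeterminism by a strategy tailored to the game graph, under which an odd priority is emitted at most $n-1$ times with no higher priority in between. He conjectures that the dependence on the graph can be removed.

We prove this conjecture, and at the same time we replace $n-1$ by $3$. Our strategy looks only at the parities of the registers, and it has $O(n^{1.59})$ memory states. Lehtinen's automaton thus becomes a deterministic separating automaton at the price of a polynomial factor.

We also prove that $3$ is the exact optimum for all sufficiently large $n$, even among strategies that know the graph and have unlimited memory.
\end{abstract}

\section{Introduction}

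Parity games are the common core of several problems in logic and verification, most notably of model checking for the modal $\mu$-calculus and of emptiness of automata on infinite trees~\cite{EJS01}. For a long time all known algorithms solving them were exponential or mildly subexponential. A quasi-polynomial algorithm was found by Calude, Jain, Khoussainov, Li, and Stephan~\cite{calude}, and others followed~\cite{JL,Fearnley,Lehtinen}. Polynomial-time algorithms, based on different ideas, were announced in 2026; see Comin~\cite{Comin} for explicit bounds and for references to the work of OpenAI and of Hajiaghayi and Mittal.

The four quasi-polynomial algorithms just cited can be described by means of \emph{separators}~\cite{toolbox,lower-bound}. These are automata that accept the plays arising from positional winning strategies of one player in games of a given size, and reject the plays that this player loses. The separator behind Lehtinen's algorithm~\cite{Lehtinen}, denoted $\Rr_{n,d}$ for games with $n$ nodes and $d$ priorities, differs from the others in being nondeterministic. It stores priorities in $1+\floor{\log_2 n}$ registers, and in every step one may choose a register to reset. The priority that it emits is determined by the number of this register and by the parity of its content.

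Parys~\cite{Parys} explained why this automaton can be used to solve games. For every game graph and every positional winning strategy he constructs a \emph{transition strategy}, which chooses the resets online. His main theorem says that the resulting runs $\rho$ satisfy $\bad(\rho)\le n-1$, where $\bad(\rho)$ counts how many times an odd priority is emitted with no higher priority in between. Adding counters then gives a safety separator with $n^{O(\log n)}$ states. He closes by conjecturing that there is a transition strategy that is independent of the graph and looks only at priorities~\cite[Remark 5.2]{Parys}.

Register games were developed further by Lehtinen and Boker~\cite{LB}, and by Daviaud, Jurdzi\'nski, and Thejaswini~\cite{DJT}. The latter authors identify the number of registers needed in a game with its Strahler number. They also improve on Parys's running time, by using another algorithm, which lifts progress measures over Strahler-universal trees. Their strategy for choosing resets is again built from a decomposition of the given game. To our knowledge the conjecture has remained open, and the bound $n-1$ has not been improved.

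As a first contribution, we give one transition strategy for $\Rr_{n,d}$ that works for all game graphs and guarantees $\bad(\rho)\le 3$. It does not need to see nodes, or even priorities: the parities of the registers are enough. It has $O(n^{\log_2 3})$ memory states. In place of a decomposition of the graph, its analysis uses factorizations of the play into infixes with odd maxima. The idea of measuring a play in this way comes from Calude et al.~\cite{calude}, in the form given by Gimbert and Ibsen-Jensen~\cite{GI}.

As a second contribution, we show that $3$ cannot be replaced by $2$ when $n$ is large, even if the strategy may depend on the graph. This determines the optimal bound in Parys's theorem.

Our strategy also turns $\Rr_{n,d}$ into a deterministic safety separator. The number of states is multiplied by $O(n^{1.59})$, whereas Parys's nondeterministic safety separator needs a factor of $n^{\Theta(\log n)}$. The resulting size is $n^{O(\log(2+d/\log n))}$. Separators of this order of size are known from other constructions~\cite{JL,lower-bound}, and we claim no new bound on the complexity of solving parity games.

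Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:reg} we recall $\Rr_{n,d}$ and state the two results. They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:safety} describes the deterministic separator.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of Parys~\cite{Parys}.

\paragraph{Parity Games.}
A \emph{game graph} has nodes $1,\dots,n$, each owned by one of the players Even and Odd, a starting node, and a set of edges contained in $\Sigma_{n,d}=\{1,\dots,n\}\times\{1,\dots,d\}\times\{1,\dots,n\}$. The middle component of an edge is its \emph{priority}. We assume that $d$ is even and that some edge leaves every node. A \emph{play} is an infinite path from the starting node, seen as a word over $\Sigma_{n,d}$. The set $\limsupodd_{n,d}$ consists of the infinite words whose largest priority occurring infinitely often is odd. Even wins the plays outside this set.

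A \emph{positional strategy} for Even selects one outgoing edge at each of her nodes. A play \emph{arises} from it if at her nodes it uses only the selected edges, and the strategy is \emph{winning} if she wins all such plays. We write $\poseven_{n,d}$ for the set of plays arising from her positional winning strategies, over all game graphs with $n$ nodes and priorities up to $d$. On every cycle traversed by such a play the largest priority is even, since otherwise Odd could win by repeating the cycle.

\paragraph{Automata and Separators.}
A transition of a \emph{parity automaton} reads a letter of $\Sigma_{n,d}$ and \emph{emits} a positive integer, also called a priority. A run is accepting if the largest priority emitted infinitely often is even. In a \emph{safety automaton}, a run is accepting if it avoids a designated rejecting state. A \emph{transition strategy} chooses the next transition given the word read so far, the current state, and the next letter.

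An automaton is a \emph{strong separator} if it accepts every word of $\poseven_{n,d}$ and no word of $\limsupodd_{n,d}$. It is \emph{suitable for parity games} (SFPG) if, for every game graph $G$ and every positional winning strategy $\tau$ for Even in $G$, some transition strategy produces accepting runs on all plays arising from $\tau$. Deterministic strong separators are clearly SFPG. The product of a game with an SFPG separator, in which Even chooses the transitions, has the same winner as the game~\cite[Theorem 3.5]{Parys}.

\section{Register Automata}\label{sec:reg}

Let $\rn(n)=1+\floor{\log_2 n}$, and write $r=\rn(n)$; thus $2^{r-1}\le n<2^r$. States of the parity automaton $\Rr_{n,d}$ are non-increasing sequences $\seq{x_r,\dots,x_1}$ of numbers from $\{1,\dots,d\}$, where $x_k$ is the value of \emph{register $k$}. There are
\[
\eta_{n,d}=\binom{r+d-1}{r}
\]
of them, and the initial one is $\seq{1,\dots,1}$. On reading an edge of priority $p$, the automaton first \emph{updates} every $x_k$ to $\max(x_k,p)$. Then it makes one of the following choices.
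\begin{itemize}
\item It leaves the registers as they are, and emits $1$. This is a \emph{non-reset} transition.
\item It \emph{resets} a register $k$, passing from $\seq{x_r,\dots,x_1}$ to $\seq{x_r,\dots,x_{k+1},x_{k-1},\dots,x_1,1}$. The reset is \emph{even} and emits $2k$ if $x_k$ is even; otherwise it is \emph{odd} and emits $2k+1$.
\end{itemize}
Thus a reset of register $k$ shifts the values of all lower registers one place up, and does not affect higher registers.

\begin{definition}
For a run $\rho$, let $\bad(\rho)$ be the supremum of the numbers $b$ such that some infix of $\rho$ emits the same odd priority $b$ times, and emits no higher priority.
\end{definition}

If $\bad(\rho)$ is finite, then $\rho$ is accepting. Our starting point is the following result.

\begin{theorem}[{Parys~\cite[Theorem 4.2]{Parys}}]\label{thm:parys}
The automaton $\Rr_{n,d}$ is a strong SFPG separator. For every game graph $G$ with $n$ nodes and priorities up to $d$, and every positional winning strategy $\tau$ for Even in $G$, there is a transition strategy whose runs $\rho$ on the plays arising from $\tau$ satisfy $\bad(\rho)\le n-1$.
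\end{theorem}

From this theorem we use only the fact that $\Rr_{n,d}$ rejects $\limsupodd_{n,d}$. We strengthen it as follows.

\begin{theorem}\label{thm:upper}
For every $n$ and every even $d$, the automaton $\Rr_{n,d}$ has a single transition strategy whose runs $\rho$ on all words of $\poseven_{n,d}$ satisfy $\bad(\rho)\le 3$. The strategy is computed by a deterministic machine with at most $3^{\rn(n)}\le 3n^{\log_2 3}$ states, which does not depend on $d$, and which in every step reads only the parities of the updated registers.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ and every even $d\ge 2\cdot\rn(n)+4$, there is a game graph $G$ with $n$ nodes and priorities up to $d$, in which Odd owns all nodes and Even wins all plays, with the following property. Every transition strategy for $\Rr_{n,d}$ produces, on some play in $G$, a run $\rho$ with $\bad(\rho)\ge 3$.
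\end{theorem}

\section{A Single Transition Strategy}\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. Fix an input word, and let $p_1,p_2,\dots$ be its priorities. Our strategy makes no non-reset transitions, so \emph{step $t$} consists of the update by $p_t$ followed by a reset. When we call a register even or odd in step $t$, we mean its value after the update and before the reset.

The strategy executes $\Play(r,\cold)$, where $\Play$ is the procedure below. Inside a call, $\ready$ abbreviates the condition ``$\mode=\warm$ and register $k$ is odd''. It is evaluated anew each time it is used.

\begin{tabbing}
\quad\=99:\quad\=\qquad\=\qquad\=\hspace{8.6cm}\=\kill
\>\textbf{procedure} $\Play(k,\mode)$\\
\>1:\>\textbf{if} $k=0$ \textbf{then return}\\
\>2:\>\textbf{repeat forever}\\
\>3:\>\>$\Play(k-1,\mode)$\>\>(\emph{left call})\\
\>4:\>\>\textbf{for} $i=1,\dots,k-1$\>\>(\emph{sweep})\\
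\>5:\>\>\>\textbf{if} register $k-1$ is even and not $\ready$ \textbf{then go to} line 10\\
\>6:\>\>\>\textbf{reset} register $i$\\
\>7:\>\>\textbf{if} $\ready$ \textbf{then}\\
\>8:\>\>\>$\Play(k-1,\cold)$\>(\emph{right call})\\
\>9:\>\>\>\textbf{return}\\
\>10:\>\>\textbf{reset} register $k$\\
\>11:\>\>$\mode:=\warm$
\end{tabbing}

A \textbf{reset} instruction ends the current step, and the other instructions take no time. There is one more rule: \emph{a right call is interrupted when its parent's register becomes even}. Precisely, at the beginning of every step, after the update, we look at the calls $\Play(k,\cdot)$ waiting in line 8 whose register $k$ is even. If there are any, the one with the largest $k$ abandons its subcalls and jumps to line 10.

We call $k$ the \emph{level} of a call. One iteration of lines 3--11 is a \emph{round}, which is warm or cold according to $\mode$. Sweeps play the role of Parys's preparatory transitions~\cite{Parys}.

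Every completed round contains a reset. Hence in every step the program either reaches a reset after finitely many instructions, or the initial call returns. In the latter case we say that the program \emph{halts}, and the strategy resets register $1$ from then on.

Let us count the memory states. Between two steps, the stack holds calls of levels $r,r-1,\dots,k$ for some $k\ge1$. Each call above level $k$ waits for a cold left call, a warm left call, or a right call. The call of level $k$ has just executed line 6, for some $i<k$ and in one of two modes, or line 10, after which its old mode is irrelevant. This gives at most
\[
\sum_{k=1}^r(2k-1)\,3^{r-k}=3^r-r-1
\]
possibilities. With an initial state and a halted state, we have at most $3^r$ memory states.

It remains to bound $\bad$, and to prove that the program does not halt on $\poseven_{n,d}$. We begin with the first task, which needs no assumption on the input word.

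\begin{lemma}\label{lem:count}
If the program never halts, then the resulting run $\rho$ satisfies $\bad(\rho)\le3$.
\end{lemma}

\begin{proof}
We make three observations.

(a) \emph{A call makes at most one odd reset in line 10, and none if it starts warm.} Indeed, only the first round can be cold, and a warm round of level $k$ reaches line 10 only in a step in which register $k$ is even.

(b) \emph{When a round of level $k$ starts, the most recent transition, if any, is a reset of a register $\ge k$.} This follows by downward induction on $k$. A round that is not the first one of its call follows line 10. The first round of a left call starts together with a round of its parent. The first round of a right call follows a complete sweep of its parent, which ends by resetting register $k$.

(c) \emph{If a call of level $k\ge j+2$ resets register $j$ in its sweep, then the next transition resets a register above $j$.} Indeed, in the next step an ancestor interrupts and resets its own register, or the call jumps to line 10, or it resets register $j+1$.

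Consider now an infix of $\rho$ with no resets of registers above $j$. We have to show that it has at most three odd resets of register $j$. For $j=r$ there is at most one, by (a). Let $j<r$. By (c), a reset of register $j$ made by a call of level at least $j+2$ can only be the last transition of the infix. The other resets of register $j$ are made by calls of levels $j$ and $j+1$, and by (b) they all occur during one round of level $j+1$.

The sweep of this round resets register $j$ at most once. If the round is cold, then its left call contributes at most one odd reset of register $j$, by (a), and there is no right call. If the round is warm, then its left call contributes none, and its right call at most one. The total is at most $1+1+1$.
\end{proof}

We turn to halting. For $0\le s<t$, let $\mx(s,t)=\max(p_{s+1},\dots,p_t)$. Let $h(t)$ be the largest $\ell$ for which there are $0\le t_1<t_2<\dots<t_\ell=t$ such that all the numbers $\mx(t_i,t_{i+1})$ are odd. Then $h(t)\ge1$, and
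\begin{equation}\label{eq:h}
\mx(s,t)\text{ is odd}\quad\Longrightarrow\quad h(t)>h(s).
\end{equation}
If the input word is in $\poseven_{n,d}$, then $h(t)\le n$ for all $t$. Otherwise the play would be in the same node at two of the moments $t_i$, and the largest priority on the cycle between them would be odd.

With every register we associate a moment of time, called its \emph{mark}. Initially all marks are $0$. A reset in step $t$ shifts the marks together with the values, and gives the mark $t$ to register $1$. In step $t$, a register with mark $s$ thus has value $\mx(s,t)$. Marks of lower registers are never earlier than marks of higher ones.

We say that in step $t$ a mark $s$, or the register carrying it, \emph{certifies} a number $m$ if
\[
\text{for all $u\ge t$ with $u>s$:}\qquad \mx(s,u)\text{ is odd}\ \Longrightarrow\ h(u)>m.
\]
A mark that certifies $m$ also certifies smaller numbers, and it keeps doing so in later steps. If in step $t$ an odd register certifies $m$, then $h(t)>m$.

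\begin{lemma}\label{lem:cert}
Consider a register with mark $s$, after the update in step $t$.
\begin{enumerate}
\item If $h(s)\ge m$, then the register certifies $m$.
\item If the register is even, and $h(t')\ge m$ for some $t'$ with $s\le t'\le t$, then it certifies $m$.
\item If the register is odd and certifies $m$, then all lower registers certify $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point 1 follows from~\eqref{eq:h}. For Point 2, suppose that $\mx(s,u)$ is odd, where $u\ge t$. Since $\mx(s,t)$ is even, this maximum is attained after step $t$. It therefore equals $\mx(t',u)$, and $h(u)>h(t')\ge m$. For Point 3, let $s'$ be the mark of a lower register, so $s\le s'<t$. If $u\ge t$ and $\mx(s',u)$ is odd, then so is $\mx(s,u)=\max(\mx(s,t),\mx(s',u))$, whence $h(u)>m$.
\end{proof}

The next lemma says that a call of level $k$ can return only when $h$ has grown by about $2^k$. We say that a call \emph{runs} in a step if it, or one of its subcalls, executes an instruction in that step.

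\begin{lemma}\label{lem:progress}
Consider a call $\Play(k,\mode)$ and an integer $a\ge0$ such that
\begin{itemize}
\item[(A)] $h(t)>a$ for every step $t$ in which the call runs, and
\item[(B)] if $\mode=\warm$, then at the start every register $j\le k$ certifies $a+2^{j-1}$.
\end{itemize}
If the call returns in step $t$, then $h(t)\ge a+2^k$. If moreover $k\ge1$, then in this step register $k$ is odd and certifies $a+2^{k-1}$.
\end{lemma}

Theorem~\ref{thm:upper} follows by applying Lemma~\ref{lem:progress} to $\Play(r,\cold)$ with $a=0$. If the program halts in step $t$, then $h(t)\ge2^r>n$. So it does not halt on words of $\poseven_{n,d}$, and Lemma~\ref{lem:count} gives $\bad(\rho)\le3$.

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
We use induction on $k$. For $k=0$ the claim is (A). For $k=1$, register $1$ certifies $a+1$ in every warm round, either by (B), or by (A) and Lemma~\ref{lem:cert}(1). The call returns only in a warm round, in a step $t$ in which this register is odd, and then $h(t)\ge a+2$.

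Let $k\ge2$, and put $m=a+2^{k-1}$ and $m'=a+2^{k-2}$. Consider a round at whose start (B) holds. We show that if the round returns, then the conclusion holds, and if it executes line 10, then (B) holds for the next round. This suffices, because nothing is claimed about an abandoned call. Notice that register $k$ keeps its mark until line 10. In a warm round it therefore certifies $m$ until then.

The left call satisfies (A) and (B) with the same $a$. Suppose that it returns, in step $t_0$. By the induction hypothesis $h(t_0)\ge m$, and register $k-1$ is odd and certifies $m'$. By Lemma~\ref{lem:cert}(3), all registers up to $k-1$ certify $m'$. We claim that after the sweep
\begin{equation}\label{eq:star}
\text{register $k-1$ certifies $m$, and all lower registers certify $m'$.}
\end{equation}
Indeed, whenever line 6 is executed, either register $k-1$ is odd (and it still has the mark that it had in step $t_0$), or the round is warm and register $k$ is odd. In both cases an odd register certifies $m'$. Thus $h$ exceeds $m'$ in this step, and the new mark certifies $m'$ too. It remains to look at register $k-1$.
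\begin{itemize}
\item If the sweep is completed, then its first reset creates the mark $t_0$, and the resets of registers $2,\dots,k-1$ carry this mark to register $k-1$. It certifies $m$ by Lemma~\ref{lem:cert}(1).
\item If the sweep is left in line 5, then register $k-1$ is even and its mark is earlier than $t_0$. It certifies $m$ by Lemma~\ref{lem:cert}(2), used with $t'=t_0$.
\end{itemize}

Suppose next that the right call is made. Then the round is warm and register $k$ is odd, so all registers up to $k$ certify $m$, by Lemma~\ref{lem:cert}(3). By the interruption rule, register $k$ is odd in every step $t$ in which the right call runs, and hence $h(t)>m$ in these steps. This has two consequences. First, all marks created by the right call certify $m$, so \eqref{eq:star} still holds if that call is interrupted. Second, the right call, which is cold, satisfies the assumptions of the lemma with $m$ in place of $a$. If it returns in step $t$, then $h(t)\ge m+2^{k-1}=a+2^k$, while register $k$ is odd and certifies $m$. This is the required conclusion.

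Finally, suppose that line 10 is executed. We have shown that \eqref{eq:star} holds just before it. After the reset, register $k$ certifies $m=a+2^{k-1}$, and every register $j$ with $2\le j\le k-1$ certifies $m'\ge a+2^{j-1}$. The new mark of register $1$ certifies $a+1$, by (A). So (B) holds for the next round.
\end{proof}

\section{Optimality}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We think of a contest in which Odd chooses edges of a graph, and Even answers each edge with a transition. Let $c_i$ denote the current number of odd resets of register $i$ since the last reset of a higher register, or since the beginning if there was none. For $i\le 0$ we put $c_i=0$. Even is required to keep $\bad\le2$. She must thus keep $c_i\le2$ for all $i$, and she cannot make three non-reset transitions in a row.

\paragraph{Gadgets.}
A \emph{gadget} is a graph with a distinguished \emph{entry} node, built as follows. A single node with a loop of priority $2$ is a gadget, denoted $\bullet$. Given gadgets $G_1,\dots,G_\ell$, let $q$ be the least odd number above all their priorities. The gadget $[G_1,\dots,G_\ell]$ consists of their disjoint copies, together with
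\begin{itemize}
\item edges of priority $q$ from every node of $G_i$ to the entry of $G_{i'}$, for all $i<i'$, and
\item edges of priority $q+1$ from every node to the entry of $G_1$, which is the new entry.
\end{itemize}
When Odd takes an edge of the first kind, we say that he \emph{advances} to $G_{i'}$. By induction, the largest priority on every cycle of a gadget is even.

Odd can \emph{force} an event in a gadget if, starting at its entry after an arbitrary history, he can play inside the gadget so that after finitely many moves the event occurs or Even violates her requirement. In the proofs we assume that she never violates it. Since Odd can always return to the entry, he can force the event again and again. A gadget is \emph{$j$-hard} if he can force in it a reset of a register $\ge j$. For example, $\bullet$ is $1$-hard.

After $j$ resets of registers $\ge j$, all values initially present in registers $1,\dots,j$ have left these registers. Hence in a $j$-hard gadget Odd can \emph{clean} registers $1,\dots,j$, that is, make their values at most the largest priority of the gadget. They remain clean while he stays there. If he then advances to another gadget $G$, the update makes them \emph{stale}: their values are odd, and larger than all priorities of $G$. While the play stays in $G$, updates do not change stale values, and every reset of a stale register is odd.

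We say that the counters are \emph{$j$-blocked} if there is $i\le j$ such that $c_i=2$, and $c_l\ge1$ for all $l$ with $i<l\le j$.

\begin{lemma}\label{lem:stale}
Suppose that registers $1,\dots,j$ are stale, and that the play stays in the current gadget.
\begin{enumerate}
\item If the counters are $j$-blocked, then register $j$ stays stale until the first reset of a register above $j$.
\item If $c_j\ge1$ or $c_{j-1}=2$, then the same holds, unless $c_j=2$ at some earlier moment.
\end{enumerate}
When register $j$ does stay stale until that reset, register $j+1$ is stale just after it.
\end{lemma}

\begin{proof}
For Point 1 we maintain the invariant that, for some $i\le j$, registers $i,\dots,j$ are stale, $c_i=2$, and $c_l\ge1$ for $i<l\le j$. Non-reset transitions and resets below $i$ preserve it. Register $i$ cannot be reset. A reset of a register $l$ with $i<l\le j$ is odd, makes $c_l=2$, and moves the stale value of register $l-1$ to register $l$. The invariant then holds with $l$ in place of $i$.

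For Point 2, if $c_j\ge1$, then a reset of the stale register $j$ makes $c_j=2$. If $c_{j-1}=2$, then by Point 1, used for $j-1$, the first reset of register $j$ leaves it stale with $c_j\ge1$, and we are in the previous case. The last sentence follows from the definition of a reset.
\end{proof}

We define three families of gadgets:
\begin{align*}
S_1&=\bullet, & S_{k+1}&=[S_k,S_k] &&\text{for }1\le k\le6,\\
&& S_{k+1}&=\big[L_k,\,[U_{k-3},S_{k-2}],\,S_{k-1}\big] &&\text{for }k\ge7,\\
L_1&=[\bullet,\bullet], & L_{j+1}&=[L_j,S_j] &&\text{for }j\ge1,\\
&& U_j&=[L_j,S_{j-1}] &&\text{for }j\ge2.
\end{align*}
The doubling in the first line is the known way of making one more register necessary~\cite{Lehtinen,LB}. The second line achieves the same with fewer nodes, using the bound $c_i\le2$. The saving comes from the middle component, which Odd traverses twice: first with stale registers, and then after reading its largest priority.

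A \emph{$j$-overflow} is an odd reset of register $j$, or any reset of a higher register.

\begin{lemma}\label{lem:gadgets}
The gadgets $S_j$ for $j\le r+1$, and $L_j,U_j$ for $j\le r$, have the following properties.
\begin{enumerate}
\item They are $j$-hard.
\item In $L_j$, Odd can force the event: a $j$-overflow, or $c_{j-1}\ge1$, or $c_{j-2}=2$.
\item In $U_j$, Odd can force the event: a $j$-overflow, or $c_{j-1}=2$.
\end{enumerate}
\end{lemma}

Let us first deduce Theorem~\ref{thm:lower}. Write $|G|$ for the number of nodes of $G$, and put $\lambda=1.99$. We claim that
\[
|S_j|\le\lambda^j\qquad\text{and}\qquad |L_j|\le\frac{\lambda^j}{\lambda-1}.
\]
The second bound holds for $|L_1|=2$, and it propagates through $|L_{j+1}|=|L_j|+|S_j|$. The first holds for $j\le7$, where $|S_j|=2^{j-1}$. For $k\ge7$ we have
\begin{align*}
|S_{k+1}|&=|L_k|+|L_{k-3}|+|S_{k-4}|+|S_{k-2}|+|S_{k-1}|\\
&\le\lambda^k\Big(\frac{1+\lambda^{-3}}{\lambda-1}+\lambda^{-4}+\lambda^{-2}+\lambda^{-1}\Big)
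\le\lambda^k\,(1.14+0.07+0.26+0.51)<\lambda^{k+1}.
\end{align*}
Every composition raises the largest priority by $2$. By induction, priorities in $S_j$ and $L_j$ are at most $2j+2$, and those in $U_j$ at most $2j+4$.

For large $n$ we have $|S_{r+1}|\le\lambda^{r+1}\le2^{r-1}\le n$. Let $G$ be $S_{r+1}$, started at its entry and padded to $n$ nodes with isolated copies of $\bullet$, with all nodes owned by Odd. Its priorities are at most $2r+4\le d$, and Even wins all its plays. The gadget $S_{r+1}$ is $(r+1)$-hard, but $\Rr_{n,d}$ has only $r$ registers. So, against every transition strategy, Odd can force a violation of $\bad\le2$. This proves Theorem~\ref{thm:lower}.

\begin{proof}[Proof of Lemma~\ref{lem:gadgets}]
We follow the inductive definition of the gadgets, using two observations. First, if Odd can force a $j$-overflow in a gadget, then the gadget is $(j+1)$-hard. Indeed, three $j$-overflows with no reset above $j$ would give $c_j\ge3$. Second, if $G_1$ and $G_2$ are $j$-hard, then he can force a $j$-overflow in $[G_1,G_2]$. He cleans registers $1,\dots,j$ in $G_1$, advances to $G_2$, and forces a reset of a register $\ge j$; the first such reset is a $j$-overflow.

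These observations give Point 2 for $L_1$, and Point 1 for $L_{j+1}$ and for $S_2,\dots,S_7$. The gadgets $L_1$ and $U_j$ inherit Point 1 from their first components. Three cases remain.

\medskip\noindent\emph{Point 2 for $L_{j+1}=[L_j,S_j]$.}
Suppose that the desired event never occurs. Then $c_{j-1}\le1$ throughout, and every reset of a register $\ge j$ is an even reset of register $j$ or $j+1$. Since $S_j$ is $j$-hard, we get a contradiction as soon as, inside $S_j$, registers $j$ and $j+1$ are both stale.

Odd cleans registers $1,\dots,j$ in $L_j$, forces there the event of Point 2, and advances to $S_j$. If this event was a $j$-overflow, then it was a reset of register $j+1$, which moved a clean value to that register. Registers $j$ and $j+1$ are then both stale. Otherwise $c_{j-1}\ge1$ or $c_{j-2}=2$. Odd forces a reset of a register $\ge j$. By Lemma~\ref{lem:stale}(2), register $j-1$ is still stale at the first such reset. So is register $j$, hence the reset must be of register $j+1$. It moves stale values to registers $j$ and $j+1$.

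\medskip\noindent\emph{Point 3 for $U_j=[L_j,S_{j-1}]$.}
Suppose that there is no $j$-overflow and that $c_{j-1}\le1$ throughout. Odd cleans registers $1,\dots,j$ in $L_j$, and forces there the event of Point 2, which must be $c_{j-1}\ge1$ or $c_{j-2}=2$. Then he advances to $S_{j-1}$. Register $j$ is stale, so no register $\ge j$ is reset any more. By Lemma~\ref{lem:stale}(2), register $j-1$ stays stale forever. Odd forces two resets of this register, which contradicts $c_{j-1}\le1$.

\medskip\noindent\emph{Point 1 for $S_{k+1}=[L_k,P,S_{k-1}]$, where $P=[U_{k-3},S_{k-2}]$ and $k\ge7$.}
It is enough to force a $k$-overflow. Suppose that none occurs, and let $q$ be the priority of the edges advancing between the three components. Odd cleans registers $1,\dots,k$ in $L_k$, and then uses Point 2 to obtain
\begin{equation}\label{eq:start}
c_{k-1}\ge1\quad\text{or}\quad c_{k-2}=2.
\end{equation}
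From now on he uses only priorities up to $q$. Each edge of priority $q$ thus puts the value $q$ in all registers $1,\dots,k$. After the first such edge, no register $\ge k$ can be reset, and $c_{k-1}$ cannot decrease.

If the counters are $(k-1)$-blocked, either now or later inside $P$, then Odd advances to $S_{k-1}$. There register $k-1$ stays stale forever, by Lemma~\ref{lem:stale}(1), and he forces three odd resets of it, a contradiction. So we may assume that he advances to $P$, and that the counters are not $(k-1)$-blocked just before this move or at any time after it.

We first note that
\begin{equation}\label{eq:frozen}
\text{once $c_{k-1}=1$, no register $\ge k-1$ is reset.}
\end{equation}
It suffices to see that register $k-1$ then holds $q$, as its reset would give $c_{k-1}=2$. This is clear if $c_{k-1}=1$ already in~\eqref{eq:start}. Otherwise $c_{k-1}=0$ and $c_{k-2}=2$. In that case the first reset of a register $\ge k-2$ must be a reset of register $k-1$. It makes $c_{k-1}=1$, and it moves $q$ from register $k-2$ to register $k-1$.

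In his \emph{first traversal} of $P$, Odd obtains $c_{k-1}=c_{k-2}=1$. Inside $U_{k-3}$ he forces a reset of a register $\ge k-3$, and afterwards the event of Point 3, but he stops as soon as $c_{k-1}=1$. Suppose that at the end still $c_{k-1}=0$. Then no register $\ge k-2$ has been reset. The first reset of register $k-3$ was odd, because the register held $q$. The subsequent event was another odd reset of this register, or $c_{k-4}=2$. In either case the counters are $(k-3)$-blocked.

Odd now advances to $S_{k-2}$. Each of the registers $1,\dots,k$ held either $q$ or a value bounded by the priorities of $U_{k-3}$, so they are all stale for $S_{k-2}$. If $c_{k-1}=0$, he forces a reset of a register $\ge k-2$. The first such reset makes $c_{k-1}=1$, and by Lemma~\ref{lem:stale}(1) it leaves register $k-2$ stale. Thus, in all cases, we reach a moment when $c_{k-1}=1$ and register $k-2$ is stale. Odd forces a further reset of a register $\ge k-2$; by~\eqref{eq:frozen}, the first one is an odd reset of register $k-2$. As the counters are never $(k-1)$-blocked, we now have $c_{k-1}=c_{k-2}=1$. For the same reason, and by~\eqref{eq:frozen}, from now on
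\begin{equation}\label{eq:second}
\text{$c_{k-3}\le1$, and every reset of a register $\ge k-2$ is an even reset of register $k-2$.}
\end{equation}

For the \emph{second traversal}, Odd returns to the entry of $P$. Inside $U_{k-3}$ he cleans registers $1,\dots,k-3$ and forces the event of Point 3. Then he advances to $S_{k-2}$. If the event was a reset of register $k-2$, then this register received a clean value, and it is now stale. Otherwise $c_{k-3}\ge1$ or $c_{k-4}=2$. In this case Odd forces a reset of register $k-2$, and the first one leaves that register stale, by Lemma~\ref{lem:stale}(2) and~\eqref{eq:second}. In both cases he can now force a reset of the stale register $k-2$, which contradicts~\eqref{eq:second}.
\end{proof}

Since $|S_8|=65+9+4+16+32=126$, the conclusion of Theorem~\ref{thm:lower} holds in particular for $n=126$ and $n=127$. Notice also that Lemma~\ref{lem:gadgets} is valid for any number $r$ of registers. With enough priorities, the bound $\bad\le2$ on all graphs with $n$ nodes therefore requires $r>\log_{1.99}n-1$. Adding a constant number of registers to $\Rr_{n,d}$ would not help.

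\section{Deterministic Safety Register Automata}\label{sec:safety}

Parys obtains a safety automaton from $\Rr_{n,d}$ by attaching $\rn(n)+1$ counters with $n$ values each~\cite[Section 5]{Parys}. By Theorem~\ref{thm:upper}, four values per counter are enough. It is more economical still to attach the memory of our strategy, which also removes the nondeterminism. We define a safety automaton $\Dd_{n,d}$ as follows.
\begin{itemize}
\item Its states are a rejecting state, and all pairs consisting of a state of $\Rr_{n,d}$ and a non-halted memory state of the program from Section~\ref{sec:upper}. It starts in the pair of initial states.
\item On reading a letter, it updates the registers and performs one step of the program. If the program halts, it moves to the rejecting state, and stays there.
\end{itemize}

\begin{theorem}
The automaton $\Dd_{n,d}$ is a deterministic strong separator. It has at most $3n^{\log_2 3}\cdot\eta_{n,d}$ states, and its transitions depend only on the priorities of letters.
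\end{theorem}

\begin{proof}
The program does not halt on words of $\poseven_{n,d}$, so they are accepted. Conversely, if $\Dd_{n,d}$ accepts a word, then Lemma~\ref{lem:count} gives an accepting run of $\Rr_{n,d}$ on this word. By Theorem~\ref{thm:parys}, the word is not in $\limsupodd_{n,d}$. The number of states is at most $(3^r-r)\cdot\eta_{n,d}+1\le3^r\eta_{n,d}$.
\end{proof}

A game with $m$ edges is thus reduced to a safety game of size $O(m\cdot n^{1.59}\cdot\eta_{n,d})$, which can be solved in linear time; here $\eta_{n,d}=n^{O(\log(2+d/\log n))}$. For comparison, let $\ell=\floor{\log_2n}$. Czerwi\'nski et al.~\cite{lower-bound} prove that every strong safety separator that reads only priorities has at least $\binom{\ell+d/2-1}{\ell}$ states. Since
\[
\eta_{n,d}=\frac{\ell+d}{\ell+1}\binom{\ell+d-1}{\ell}\le d\cdot2^\ell\binom{\ell+d/2-1}{\ell},
\]
the automaton $\Dd_{n,d}$ is within a factor of $3dn^{2.59}$ of this bound.

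\begin{remark}
The memory in Theorem~\ref{thm:upper} cannot be sublinear. Consider a strategy with $\mu$ memory states that sees only priorities and registers, and a play with priorities $1^{n-1}2^\omega$ along a path of $n$ nodes. During the first $n-1$ steps the registers do not change, and all emitted priorities are odd. If $4\mu\le n-1$, then in these steps the memory goes four times around the same cycle. The largest priority emitted on this cycle shows that $\bad(\rho)\ge4$. Hence $\mu>(n-1)/4$. We leave open the exact order of growth of the memory, between $n$ and $n^{\log_2 3}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{toolbox}
M.~Boja\'nczyk and W.~Czerwi\'nski.
\newblock An automata toolbox.
\newblock Lecture notes, University of Warsaw, 2018.

\bibitem{calude}
C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li, and F.~Stephan.
\newblock Deciding parity games in quasipolynomial time.
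\newblock In \emph{STOC 2017}, pages 252--263.

\bibitem{Comin}
C.~Comin.
\newblock Explicit strongly polynomial bounds for mean-payoff and parity games.
\newblock arXiv:2612.09645, 2026.

\bibitem{lower-bound}
W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c, and P.~Parys.
\newblock Universal trees grow inside separating automata: Quasi-polynomial lower bounds for parity games.
\newblock In \emph{SODA 2019}, pages 2333--2349.

\bibitem{DJT}
L.~Daviaud, M.~Jurdzi\'nski, and K.~S. Thejaswini.
\newblock The Strahler number of a parity game.
\newblock In \emph{ICALP 2020}. arXiv:2003.08627.

\bibitem{EJS01}
E.~A. Emerson, C.~S. Jutla, and A.~P. Sistla.
\newblock On model checking for the $\mu$-calculus and its fragments.
\newblock \emph{Theor. Comput. Sci.}, 258(1--2):491--522, 2001.

\bibitem{Fearnley}
J.~Fearnley, S.~Jain, S.~Schewe, F.~Stephan, and D.~Wojtczak.
\newblock An ordered approach to solving parity games in quasi polynomial time and quasi linear space.
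\newblock In \emph{SPIN 2017}, pages 112--121.

\bibitem{GI}
H.~Gimbert and R.~Ibsen-Jensen.
\newblock A short proof of correctness of the quasi-polynomial time algorithm for parity games.
\newblock arXiv:1702.01953, 2017.

\bibitem{JL}
M.~Jurdzi\'nski and R.~Lazi\'c.
\newblock Succinct progress measures for solving parity games.
\newblock In \emph{LICS 2017}, pages 1--9.

\bibitem{Lehtinen}
K.~Lehtinen.
\newblock A modal $\mu$ perspective on solving parity games in quasi-polynomial time.
\newblock In \emph{LICS 2018}, pages 639--648.

\bibitem{LB}
K.~Lehtinen and U.~Boker.
\newblock Register games.
\newblock \emph{Log. Methods Comput. Sci.}, 16(2):6:1--6:25, 2020.

\bibitem{Parys}
P.~Parys.
\newblock Parity games: Another view on Lehtinen's algorithm.
\newblock In \emph{CSL 2020}. Statements are numbered as in arXiv:1910.03919.

\end{thebibliography}

\end{document}
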